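\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dA}{\,\mathrm dA}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[2]{\mathcal M_{#1}\!\left[#2\right]}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\fv}{\bm f}
\newcommand{\gv}{\bm g}
\newcommand{\pv}{\bm p}
\newcommand{\yv}{\bm y}
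\newcommand{\Gn}{\mathcal R_{n+1}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}
\title[A short proof of the Eremenko--Zhang theorem]{A short proof of the
Eremenko--Zhang theorem on holomorphic curves with few inflection points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eremenko and Zhang recently showed that a transcendental linearly
non-degenerate holomorphic curve $f\colon\C\to\PP^n$ of finite lower order
with $N_1(r,f)=o(T(r,f))$ has a regularly varying characteristic, of order
$1+k/q$ for some integers $k\ge0$ and $2\le q\le n+1$. We give a short proof
which uses only classical tools. The main point is that a certain function of
two variables, built from the rescaled Wronskian matrices of the curve, is
plurisubharmonic. The possible orders then come from Liouville's theorem, and
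regular variation from the maximum principle. The proof needs no
representation theory, no polynomial approximation, and no separate treatment
of order zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We assume that the reader knows the elements of Nevanlinna theory
\cite{Hay64}, and begin by fixing notation. Let $n\ge1$. A holomorphic curve
$f\colon\C\to\PP^n$ is given by a row $\fv=(f_0,\ldots,f_n)$ of entire
functions without common zeros. It is \emph{linearly non-degenerate} when the
Wronskian $W=W(f_0,\ldots,f_n)$ does not vanish identically. The zeros of $W$
are then the inflection points of the curve. Put
\[
 T(r)=\frac1{2\pi}\int_{-\pi}^{\pi}
       \log\frac{\norm{\fv(re^{i\theta})}}{\norm{\fv(0)}}\dd\theta,
 \qquad
 N_1(r)=m\log r+\sum_{0<|a|<r}\log\frac r{|a|},
\]
where $a$ runs over the zeros of $W$, with multiplicity, and $m\ge0$ is the
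order of $W$ at the origin. The \emph{lower order} $\lambda$ and the
\emph{order} $\rho$ are the lower and upper limits of $\log T(r)/\log r$ as
$r\to\infty$. A curve which is not rational is called \emph{transcendental};
for such a curve $\log r=o(T(r))$. We say that a positive continuous function
$\ell$ is \emph{slowly varying} when $\ell(tr)/\ell(r)\to1$ as $r\to\infty$,
uniformly in $1\le t\le2$.

The subject starts with meromorphic functions, that is, with $n=1$.
F.~Nevanlinna \cite{Nev30} noticed that a transcendental meromorphic function
of finite order without critical points is a ratio of two solutions of
$w''+Pw=0$, where $P$ is a polynomial. Its order is therefore
$1+\frac12\deg P$. He expected the same restriction on the order when the
critical points are merely few, in the sense that
\begin{equation}\label{eq:small}
 N_1(r)=o(T(r)),\qquad r\to\infty.
\end{equation}
Drasin \cite{Dra87} confirmed this under the stronger assumption that the
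deficiencies add up to $2$. The general case is due to Eremenko \cite{Ere93};
we quote the part of his result which concerns growth.

\begin{thmA}\label{thm:A}
If a transcendental meromorphic function of finite lower order satisfies
\eqref{eq:small}, then $2\lambda=2\rho$ is an integer greater than $1$, and
$T(r)/r^\rho$ is slowly varying.
\end{thmA}

Petrenko \cite{Pet84} carried Nevanlinna's argument over to curves with no
inflection points. Eremenko \cite{Ere98,Ere15} conjectured that, in every
dimension, \eqref{eq:small} and $\lambda<\infty$ force $\lambda$ and $\rho$ to
be the same rational number. Eremenko and Zhang proved the conjecture in the
following stronger form.

\begin{thm}[{\cite[Theorem~1.2]{EZ26}}]\label{thm:main}
Suppose that a transcendental linearly non-degenerate holomorphic curve
$f\colon\C\to\PP^n$ has finite lower order and satisfies \eqref{eq:small}.
Then
\[
 \lambda=\rho\in\Gn:=\Bigl\{1+\frac kq:\ k,q\in\Z,\ k\ge0,\
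 2\le q\le n+1\Bigr\},
\]
and $T(r)=r^\rho\ell(r)$ with a slowly varying function $\ell$.
\end{thm}

They also showed that each number in $\Gn$ occurs, and found a sharp lower
bound for $\limsup N_1/T$ in order zero. We do not return to these two
supplements. Our purpose is to give a simpler proof of
Theorem~\ref{thm:main}, and with it of Theorem~\ref{thm:A}.

The proof in \cite{EZ26}, which is the only earlier one we know, studies the
linear differential equation satisfied by $f_0,\ldots,f_n$. Its coefficients
have poles at the inflection points. To control them, the curve is
approximated by polynomial curves, and these are estimated by means of the
theorem of Karp and Purbhoo \cite{KP26} on Pl\"ucker coordinates and the Bethe
algebra. The same theorem is used again in a separate argument for order zero,
and once more, together with a convexity theorem of Bergkvist and
Rullg{\aa}rd \cite{BR02}, for regular variation.

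We do not estimate the coefficients of the equation. Instead we use its
transition matrix $Y(z+h)Y(z)^{-1}$, where $Y$ is the Wronskian matrix of the
rescaled curve. The proof consists of three observations.
\begin{enumerate}[label=(\arabic*)]
\item
Multiplication by $\det Y(z)$ removes all poles of the transition matrix, and
by \eqref{eq:small} this factor is negligible. So the normalized logarithm of
the norm of the transition matrix, or of any exterior power of it, has a
plurisubharmonic limit in $(z,h)$.
\item
The Frobenius factorization makes the transition matrix triangular. This
identifies the limit for the $k$th exterior power, to first order in $h$, as
the sum of the $k$ largest among $n+1$ linear functions $\Ree(h\xi_j(z))$.
Hence this sum is plurisubharmonic.
\item
If $T$ grows like $r^\mu$ near the chosen radii, Liouville's theorem now gives
$\{\xi_j(z)\}=\{c_jz^{\mu-1}\}$. The left side is single-valued, and this
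restricts $\mu$. The maximum principle then shows that the limit of
$\log\norm{\fv}$ is homogeneous of degree $\mu$.
\end{enumerate}

Several ingredients are borrowed. Subharmonic limits, taken first at P\'olya
peaks and then along arbitrary radii, are used as in \cite{Ere93,EZ26}. The
local representation with polynomial Wronskian in
Lemma~\ref{lem:representation} is a variant of \cite[Proposition~4.2]{EZ26},
and the reduction of regular variation to homogeneity also follows that paper.
The factorization goes back to Frobenius \cite{Fro74}; partial Wronskians
serve as an alternative to \cite{KP26}, for a different estimate, in
\cite{EXZ26}. Exterior powers of transition matrices with a large parameter
were studied by Katzarkov, Noll, Pandit and Simpson \cite{KNPS15}, who
interpret the limits as harmonic maps to buildings. That theory suggested two
of our steps. Obtaining a Lipschitz bound from the subharmonicity of the
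distance between a map and its translate is a device of Korevaar and Schoen
\cite{KS93}, and \eqref{eq:energy} is modeled on an inequality of Gromov and
Schoen \cite{GS92}. No result of the papers cited in this paragraph is
assumed. Beyond textbook facts, we quote only the theorem of Drasin and Shea
on P\'olya peaks.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:analytic} recalls facts about subharmonic limits and
estimates the transition matrix. The curve is rescaled in
Section~\ref{sec:limits}. Observations (1) and (2) are the subject of
Section~\ref{sec:psh}, and observation (3) of Section~\ref{sec:homogeneity}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:regular}.

\section{Analytic preliminaries}\label{sec:analytic}

Let $D_r=\{z:|z|<r\}$, let $\mathrm dA$ be area measure, and let $\mean rv$ be
the average of $v$ over the circle $|z|=r$. With
$\partial=\frac12(\partial_x-i\partial_y)$, the derivative of a real function
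$v$ along a vector $h\in\C$ is $\Ree(2h\,\partial v)$, and
$|\nabla v|=|2\partial v|$. Vectors and multivectors carry the Euclidean norm,
and matrices the operator norm. We denote by $\adj X$ the adjugate of a matrix
$X$, and by $\Lambda^kX$ its $k$th exterior power, so that
$\norm{\Lambda^kX}\le\norm X^k$. Given $x_0,\ldots,x_n$ and a set
$I\subset\{0,\ldots,n\}$, we write $x_I=\sum_{j\in I}x_j$.

\subsection{Limits of subharmonic functions}

A subharmonic function is the pointwise limit of its averages over small
balls. So an inequality between two functions, each subharmonic or continuous,
holds everywhere once it holds almost everywhere. We also use the following
standard properties of plurisubharmonic functions; see
\cite[Chapter~IV]{Hor94}. The logarithm of the norm of a holomorphic map is
plurisubharmonic. An $L^1_{\loc}$ limit of plurisubharmonic functions agrees
almost everywhere with a plurisubharmonic function. The supremum of a
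plurisubharmonic function over $D_r\times D_R$ is a convex function of
$(\log r,\log R)$.

\begin{lem}[{\cite[Theorem~4.1.9]{Hor03}}]\label{lem:compactness}
Let $v_\nu$ be subharmonic in a domain of a Euclidean space, with a common
upper bound on each compact subset.
\begin{enumerate}
\item Unless $v_\nu\to-\infty$ locally uniformly, some subsequence converges
in $L^1_{\loc}$ to a subharmonic function.
\item If $v_\nu\to v$ in $L^1_{\loc}$ and $v$ is subharmonic, then
$\limsup_\nu\max_Kv_\nu\le\max_Kv$ for every compact $K$.
\end{enumerate}
\end{lem}

Our sequences will be defined on domains which exhaust $\C$ or $\C^2$. The
lemma applies to them by the diagonal process. The next statement collects
some familiar consequences.

\begin{lem}\label{lem:limits}
Suppose that subharmonic functions $v_\nu$ converge in $L^1_{\loc}(D_R)$ to a
subharmonic function $v$. Then:
\begin{enumerate}
\item $\mean t{v_\nu}\to\mean tv$ for $0<t<R$;
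\item $\partial v_\nu\to\partial v$ in $L^1_{\loc}$;
\item if $v_\nu=s_\nu^{-1}\log\norm{\yv_\nu}$, where the $\yv_\nu$ are
holomorphic vector functions and $s_\nu\to\infty$, then
\[
 \frac1{s_\nu}\log^+\frac{\lVert\yv_\nu^{(l)}\rVert}{\norm{\yv_\nu}}
 \longrightarrow0\quad\text{in }L^1_{\loc},\qquad l\ge1.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The means in (i) are nondecreasing in $t$, and they converge in
$L^1_{\loc}(0,R)$ to a continuous function. Hence they converge pointwise.

For (ii), multiply the Riesz measures by a smooth cutoff function. Locally,
$v_\nu$ is then the sum of the logarithmic potential of a measure and a
harmonic function, where the measures converge weakly and have supports in a
fixed compact set. The kernels $\log|z|$ and $1/z$ are $L^1_{\loc}$ limits of
continuous kernels. Therefore the potentials and their gradients converge in
$L^1_{\loc}$. The harmonic terms then converge, with all their derivatives.

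For (iii), put $w_\nu=s_\nu^{-1}\log\lVert\yv_\nu^{(l)}\rVert$. By the submean
inequality the $v_\nu$ are locally uniformly bounded above. Cauchy's estimate
gives the same for the $w_\nu$, and with Lemma~\ref{lem:compactness}(ii) it
gives $\limsup_\nu w_\nu(z)\le\max_{|\zeta-z|\le\delta}v(\zeta)$ for all small
$\delta>0$. Thus $\limsup_\nu w_\nu\le v$, by upper semicontinuity. Dominated
convergence yields $(w_\nu-v)^+\to0$ in $L^1_{\loc}$, and so
$(w_\nu-v_\nu)^+\to0$.
\end{proof}

It follows that there is an absolute constant $C$ such that
\begin{equation}\label{eq:gradient}
 \int_{D_r}|\nabla v|\dA\le Cr\sup_{D_{2r}}v
 \qquad\text{for all subharmonic }v\ge0\text{ in }D_{2r}.
\end{equation}
Indeed, by scaling we may take $r=1$ and $0\le v\le1$. A sequence of such
functions with integrals tending to infinity would contradict
Lemmas~\ref{lem:compactness}(i) and~\ref{lem:limits}(ii).

\subsection{The Frobenius factorization}

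Let $\gv=(g_0,\ldots,g_n)$ be a row of linearly independent holomorphic
functions in a disk. Its \emph{Wronskian matrix} $Y$ has rows
$\gv,\gv',\ldots,\gv^{(n)}$. Put
\begin{equation}\label{eq:partial}
 W_0=1,\qquad W_{j+1}=W(g_0,\ldots,g_j),\qquad
 a_j=\frac{W_{j+1}'}{W_{j+1}}-\frac{W_j'}{W_j},\qquad 0\le j\le n.
\end{equation}
The two bounds in the next lemma differ essentially in the order in which
a maximum and an integral are taken.

\begin{lem}\label{lem:frobenius}
There is a lower triangular matrix $G$ with unit diagonal, whose entries are
universal polynomials in the quotients $W_k^{(l)}/W_k$, such that $Z=GY$ has
the following property. If $1\le k\le n+1$ and the segment $[z,z+h]$ contains
no zero of $W_1\cdots W_{n+1}$, then
\begin{equation}\label{eq:two-sided}
\begin{split}
 \max_{|I|=k}\int_0^1\Ree\bigl(ha_I(z+th)\bigr)\dd t
 &\le\log\norm{\Lambda^k\bigl(Z(z+h)Z(z)^{-1}\bigr)}\\
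 &\le\int_0^1\max_{|I|=k}\Ree\bigl(ha_I(z+th)\bigr)\dd t+k|h|.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
\step{Step 1. A triangular system.}
Define differential operators by $L_0=1$ and
$L_{j+1}=(\mathrm d/\mathrm dz-a_j)L_j$. We claim that
\[
 L_jy=W(g_0,\ldots,g_{j-1},y)/W_j.
\]
If this holds for some $j\le n$, then $L_j$ annihilates $g_0,\ldots,g_{j-1}$
and $L_jg_j=W_{j+1}/W_j$. So $L_{j+1}$ annihilates $g_0,\ldots,g_j$. Only one
monic operator of order $j+1$ does so, and the claim follows for $j+1$.

Let $Z$ have rows $L_0\gv,\ldots,L_n\gv$. Then $Z=GY$, where the rows of $G$
consist of the coefficients of the $L_j$, and $G$ has the stated form. The
matrix $Z$ is upper triangular with diagonal entries $W_{j+1}/W_j$. Since
$(L_j\gv)'=a_jL_j\gv+L_{j+1}\gv$ and $L_{n+1}\gv=0$, we have
\[
 Z'=\bigl(\diag(a_j)+J\bigr)Z,
\]
where $J$ has ones just above the diagonal and zeros elsewhere.

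\step{Step 2. The two bounds.}
Put $X(t)=\Lambda^k(Z(z+th)Z(z)^{-1})$. By triangularity, the diagonal entry
of $X(1)$ with index $I$ is $\exp\int_0^1ha_I(z+th)\dd t$. This gives the
lower bound. Next,
\[
 X'(t)=h\bigl(\diag(a_I(z+th))+J_k\bigr)X(t),
\]
where $J_k$ is the action of $J$ on $k$-vectors by Leibniz's rule, so that
$\norm{J_k}\le k$. For a unit vector $x_0$, the vector $x(t)=X(t)x_0$
therefore satisfies
\[
 \frac{\mathrm d}{\mathrm dt}\log\norm x
 =\frac{\Ree\langle x',x\rangle}{\norm x^2}
 \le\max_{|I|=k}\Ree\bigl(ha_I(z+th)\bigr)+k|h|.
\]
Integration over $[0,1]$ gives the upper bound.
\end{proof}

\section{Limits of the rescaled curve}\label{sec:limits}

In Sections~\ref{sec:limits}--\ref{sec:homogeneity}, $f$ is a transcendental
linearly non-degenerate curve satisfying \eqref{eq:small}. We fix radii
$1\le r_\nu\to\infty$, put $s_\nu=T(r_\nu)$, and assume that
\begin{equation}\label{eq:B}
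 B(t):=\limsup_{\nu\to\infty}\frac{T(tr_\nu)}{s_\nu}<\infty
 \qquad\text{for all }t>0.
\end{equation}
Then $\log r_\nu=o(s_\nu)$, and $N_1(tr_\nu)=o(s_\nu)$ for each fixed $t$.
So we can choose $R_\nu\ge1$, tending to infinity so slowly that
\begin{equation}\label{eq:R}
 N_1(2R_\nu r_\nu)=o(s_\nu).
\end{equation}

We shall use the associated curves
$F_k(\gv)=\gv\wedge\gv'\wedge\cdots\wedge\gv^{(k-1)}$; see \cite{Wey43}. Here
$F_0=1$, and $F_{n+1}$ is identified with the Wronskian. For a scalar
holomorphic function $E$, Leibniz's rule gives
\begin{equation}\label{eq:gauge}
 F_k(E\gv)=E^kF_k(\gv).
\end{equation}

\subsection{A representation with negligible Wronskian}

Let $w_0z^m$ be the first nonzero term of the Taylor series of $W$ at the
origin, and put
\[
 P_\nu(z)=w_0z^m\prod_{0<|a|<R_\nu r_\nu}\Bigl(1-\frac za\Bigr),
\]
the product being over the zeros of $W$. In $D_{R_\nu r_\nu}$, let $E_\nu$ be
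the holomorphic branch of $(P_\nu/W)^{1/(n+1)}$ with $E_\nu(0)=1$. Define
\[
 \gv_\nu(z)=(E_\nu\fv)(r_\nu z),\qquad z\in D_{R_\nu},
\]
and let $Y_\nu$ be the Wronskian matrix of $\gv_\nu$. Since $E_\nu$ has no
zeros, \eqref{eq:gauge} and the definition of $T$ give
\begin{equation}\label{eq:identities}
 \det Y_\nu(z)=r_\nu^{n(n+1)/2}P_\nu(r_\nu z),\qquad
 \mean t{\log\norm{\gv_\nu}}=T(tr_\nu)+\log\norm{\fv(0)}.
\end{equation}

\begin{lem}\label{lem:representation}
These representations have the following properties:
\begin{enumerate}
\item $s_\nu^{-1}\log|\det Y_\nu|\to0$ in $L^1_{\loc}(\C)$;
\item $\sup_{D_t}\log\norm{\gv_\nu}\le3T(4tr_\nu)+o(s_\nu)$ for each fixed
$t>0$;
\item there are points $b_\nu\to0$ such that
$\norm{Y_\nu(b_\nu)}/|\det Y_\nu(b_\nu)|\le e^{o(s_\nu)}$.
\end{enumerate}
\end{lem}
\begin{proof}
\step{Step 1. The Wronskian.}
If $|z|$ and $|a|$ are less than $R_\nu r_\nu$, then
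$|1-z/a|\le2R_\nu r_\nu/|a|$. Hence $\log|P_\nu/w_0|\le N_1(2R_\nu r_\nu)$ in
$D_{R_\nu r_\nu}$, and so $\log|\det Y_\nu|\le o(s_\nu)$ uniformly in
$D_{R_\nu}$. On the other hand, Jensen's formula gives
$\mean t{\log|\det Y_\nu|}\ge\log|w_0|+m\log t$. Therefore
\begin{equation}\label{eq:det-mean}
 \mean t{\bigl|\log|\det Y_\nu|\bigr|}\le o(s_\nu)+m|\log t|,
\end{equation}
uniformly for $0<t<R_\nu$. Integration in $t$ proves (i).

\step{Step 2. The upper bound.}
Let $H$ be the harmonic function in $D_{4t}$ with boundary values
$\log\norm{\gv_\nu}$, and write $H=\Ree\phi$ with $\phi$ holomorphic. Then
$\lVert e^{-\phi}\gv_\nu\rVert\le1$ in $D_{4t}$. By Cauchy's estimate, the
Wronskian $e^{-(n+1)\phi}\det Y_\nu$ of this vector is bounded on $|z|=2t$ by
a constant depending only on $n$ and $t$. Thus
$(n+1)H\ge\log|\det Y_\nu|-O(1)$ on that circle, and \eqref{eq:det-mean} gives
$\mean{2t}{H^-}=o(s_\nu)$. Consequently
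\[
 \mean{2t}{H^+}=H(0)+o(s_\nu)=T(4tr_\nu)+o(s_\nu).
\]
By Poisson's formula, $\log\norm{\gv_\nu}\le H\le3\mean{2t}{H^+}$ in $D_t$.
This proves (ii).

\step{Step 3. The base point.}
Fix a closed disk $K$, with center $b$, which contains no zero of $W$. The
numbers $\log|1-z/a|$ are uniformly bounded when $z\in K$ and $a\ne0$ is a
zero of $W$. Also $\deg P_\nu\le N_1(2R_\nu r_\nu)/\log2=o(s_\nu)$. Hence
$\log|P_\nu|$ and $\log|E_\nu|$ are $o(s_\nu)$ uniformly on $K$. Put
$b_\nu=b/r_\nu$. Then $|\det Y_\nu(b_\nu)|=e^{o(s_\nu)}$ by
\eqref{eq:identities}. The rows $r_\nu^l(E_\nu\fv)^{(l)}(b)$ of
$Y_\nu(b_\nu)$ have norm at most $e^{o(s_\nu)}$, by Cauchy's estimate on $K$.
This proves (iii).
\end{proof}

\subsection{The associated curves}

Multiplication of $\gv_\nu$ on the right by a constant unitary matrix changes
none of the quantities $\norm{F_k(\gv_\nu)}$ and $\norm{Y_\nu}$, and so
preserves Lemma~\ref{lem:representation}. We use this freedom to make the
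partial Wronskians \eqref{eq:partial} of $\gv_\nu$, which we denote by
$W_{k,\nu}$, as large as the associated curves.

\begin{prop}\label{prop:associated}
After passing to a subsequence and multiplying each $\gv_\nu$ by a suitable
unitary matrix, we have subharmonic functions $u_0,\ldots,u_{n+1}$ in $\C$
such that
\begin{equation}\label{eq:uk}
 s_\nu^{-1}\log\norm{F_k(\gv_\nu)}\to u_k,\qquad
 s_\nu^{-1}\log|W_{k,\nu}|\to u_k\qquad\text{in }L^1_{\loc}(\C),
\end{equation}
and
\begin{equation}\label{eq:concave}
 u_0=u_{n+1}=0,\qquad u_{k-1}+u_{k+1}\le2u_k\quad(1\le k\le n).
\end{equation}
\end{prop}
\begin{proof}
\step{Step 1. Compactness.}
By Lemma~\ref{lem:representation}(ii) and Cauchy's estimate, the functions
$s_\nu^{-1}\log\norm{F_k(\gv_\nu)}$ are locally uniformly bounded above. No
subsequence tends locally uniformly to $-\infty$, because \eqref{eq:gauge}
gives
\[
 \mean1{\log\norm{F_k(\gv_\nu)}}\ge\mean{r_\nu}{\log\norm{F_k(\fv)}}
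 \ge\mean1{\log\norm{F_k(\fv)}}>-\infty.
\]
Lemma~\ref{lem:compactness} yields the first limit in \eqref{eq:uk}. Clearly
$u_0=0$, and $u_{n+1}=0$ by Lemma~\ref{lem:representation}(i).

\step{Step 2. Concavity in $k$.}
Write $\gv=\gv_\nu$ and $F_k=F_k(\gv)$. Since $F_k'=F_{k-1}\wedge\gv^{(k)}$,
the ratio $\norm{F_k'}/\norm{F_{k-1}}$ is the distance from $\gv^{(k)}$ to the
span of $\gv,\ldots,\gv^{(k-2)}$. Likewise $\norm{F_{k+1}}/\norm{F_k}$ is the
distance from $\gv^{(k)}$ to the larger span of $\gv,\ldots,\gv^{(k-1)}$.
Hence
\[
 \norm{F_{k-1}}\norm{F_{k+1}}\le\norm{F_k}\norm{F_k'}.
\]
Take logarithms, divide by $s_\nu$, and apply Lemma~\ref{lem:limits}(iii) to
obtain \eqref{eq:concave}.

\step{Step 3. The choice of coordinates.}
For a unitary matrix $V$, the $k$th partial Wronskian $W_k^V$ of $\gv V$ is
the first coordinate of $F_k(\gv V)$. So the function
$\psi_k^V=\log(\norm{F_k}/|W_k^V|)$ is nonnegative. The unitary group acts
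transitively on decomposable $k$-vectors of norm one. Therefore, at every
point where $F_k\ne0$, the average of $\psi_k^V$ with respect to Haar measure
equals the average of $-\log|\det V_k|$, where $V_k$ is the upper left
$k\times k$ block of $V$. This constant is finite, since $\det V_k$ is a
real-analytic function, not identically zero, on a compact connected manifold.
By Fubini's theorem, for each $\nu$ there is a $V$ such that
\[
 \sum_{k=1}^{n+1}\int_{D_{R_\nu}}\psi_k^V(z)e^{-|z|^2}\dA\le C,
\]
with $C$ depending only on $n$. With this choice $\psi_k^V/s_\nu\to0$ in
$L^1_{\loc}(\C)$, and the second limit in \eqref{eq:uk} follows from the
first.
\end{proof}

From now on we keep this subsequence and these coordinates. Since
$F_1(\gv_\nu)=\gv_\nu$, the concavity \eqref{eq:concave} and
Lemma~\ref{lem:representation}(ii) imply
\begin{equation}\label{eq:u-bound}
 0\le u_k\le ku_1\le3kB(4t)\qquad\text{in }D_t.
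\end{equation}
By \eqref{eq:identities} and Lemma~\ref{lem:limits}(i),
\begin{equation}\label{eq:T-limit}
 \frac{T(tr_\nu)}{T(r_\nu)}\longrightarrow\mean t{u_1}\quad(t>0),
 \qquad\text{and in particular}\quad\mean1{u_1}=1.
\end{equation}

\section{A plurisubharmonic function}\label{sec:psh}

For $0\le j\le n$ and $1\le k\le n+1$, put
\[
 p_j=u_{j+1}-u_j,\qquad \xi_j=2\partial p_j,\qquad
 \Phi_k(z,h)=\max_{|I|=k}\Ree\bigl(h\xi_I(z)\bigr).
\]
Thus $\Phi_k(z,h)$ is the sum of the $k$ largest of the numbers
$\Ree(h\xi_j(z))$. At this stage the $\xi_j$ are only known to be locally
integrable. The following proposition is the heart of the proof.

\begin{prop}\label{prop:psh}
Each $\Phi_k$ agrees almost everywhere with a plurisubharmonic function in
$\C^2$. The functions $u_k$ are locally Lipschitz and vanish at the origin.
\end{prop}
\begin{proof}
\step{Step 1. The limit of the transition matrices.}
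Consider the plurisubharmonic functions
\[
 d_{k,\nu}(z,h)=\frac1{s_\nu}
 \log\norm{\Lambda^k\bigl(Y_\nu(z+h)\adj Y_\nu(z)\bigr)},
 \qquad |z|+|h|<R_\nu.
\]
Let $a_{j,\nu}$, $G_\nu$ and $Z_\nu$ be given by \eqref{eq:partial} and
Lemma~\ref{lem:frobenius} for $\gv_\nu$. Then
\[
 Y_\nu(z+h)\adj Y_\nu(z)
 =\det Y_\nu(z)\cdot G_\nu(z+h)^{-1}\cdot
  Z_\nu(z+h)Z_\nu(z)^{-1}\cdot G_\nu(z).
\]
The matrices $G_\nu^{\pm1}$ have norm at least one, and their entries are
fixed polynomials in the quotients $W_{j,\nu}^{(l)}/W_{j,\nu}$. So
$s_\nu^{-1}\log\lVert G_\nu^{\pm1}\rVert\to0$ in $L^1_{\loc}(\C)$, by
\eqref{eq:uk} and Lemma~\ref{lem:limits}(iii). Together with
Lemma~\ref{lem:representation}(i), this shows that
\[
 d_{k,\nu}(z,h)-\frac1{s_\nu}
 \log\norm{\Lambda^k\bigl(Z_\nu(z+h)Z_\nu(z)^{-1}\bigr)}
 \longrightarrow0\qquad\text{in }L^1_{\loc}(\C^2).
\]

For almost every $(z,h)$ the segment $[z,z+h]$ misses the zeros of all the
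$W_{j,\nu}$, so \eqref{eq:two-sided} applies. By \eqref{eq:uk} and
Lemma~\ref{lem:limits}(ii), $a_{j,\nu}/s_\nu\to\xi_j$ in $L^1_{\loc}(\C)$.
Integrating first in $z$, we see that both outer members of
\eqref{eq:two-sided}, divided by $s_\nu$, converge in $L^1_{\loc}(\C^2)$. In
particular the $d_{k,\nu}$ are bounded in $L^1_{\loc}(\C^2)$, and hence are
locally uniformly bounded above. By Lemma~\ref{lem:compactness}, along a
further subsequence they converge in $L^1_{\loc}$ to a plurisubharmonic
function $d_k$. Almost everywhere,
\begin{equation}\label{eq:sandwich}
 \max_{|I|=k}\int_0^1\Ree\bigl(h\xi_I(z+th)\bigr)\dd t
 \le d_k(z,h)\le
 \int_0^1\max_{|I|=k}\Ree\bigl(h\xi_I(z+th)\bigr)\dd t.
\end{equation}

\step{Step 2. Differentiation at $h=0$.}
Replace $h$ by $\epsilon h$ in \eqref{eq:sandwich}, where $\epsilon>0$. We
get, almost everywhere,
\[
 \Bigl|\frac{d_k(z,\epsilon h)}\epsilon-\Phi_k(z,h)\Bigr|
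 \le|h|\sum_{j=0}^n\int_0^1|\xi_j(z+\epsilon th)-\xi_j(z)|\dd t.
\]
Translation is continuous in $L^1$, so the right side tends to zero in
$L^1_{\loc}(\C^2)$ as $\epsilon\to0$. Thus $\Phi_k$ is an $L^1_{\loc}$ limit
of plurisubharmonic functions, which proves the first assertion.

In particular, $\Phi_1(z,h)=\max_j\Ree(h\xi_j(z))$ is essentially bounded
above on bounded sets. Hence $\xi_j\in L^\infty_{\loc}(\C)$, and the $u_k$
are locally Lipschitz.

\step{Step 3. The value at the origin.}
By \eqref{eq:sandwich} we now have $d_1(z,h)\le C|h|$ in $D_1\times D_1$. The
vector $\gv_\nu(w)$ is the first row of
\[
 Y_\nu(w)=\bigl(Y_\nu(w)\adj Y_\nu(b_\nu)\bigr)\,
           \frac{Y_\nu(b_\nu)}{\det Y_\nu(b_\nu)}.
\]
So Lemma~\ref{lem:representation}(iii) gives, uniformly in $w$,
\[
 s_\nu^{-1}\log\norm{\gv_\nu(w)}\le d_{1,\nu}(b_\nu,w-b_\nu)+o(1).
\]
Let $0<t<1/2$, and apply Lemma~\ref{lem:compactness}(ii) to the $d_{1,\nu}$
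on $\overline D_t\times\overline D_{2t}$. Since $b_\nu\to0$, we find that
$u_1\le2Ct$ in $D_t$. Hence $u_1(0)\le0$, and \eqref{eq:u-bound} shows that
$u_k(0)=0$ for all $k$.
\end{proof}

\section{Homogeneity of the limits}\label{sec:homogeneity}

We now add a growth assumption on the function $B$ in \eqref{eq:B}. The
exponent $\mu=0$ is allowed in the hypothesis, and this is why order zero
needs no separate discussion.

\begin{prop}\label{prop:homogeneity}
Let $0\le\mu<\infty$, and suppose that for every $\epsilon>0$ there is a
constant $C_\epsilon$ such that
\begin{equation}\label{eq:power}
 B(t)\le C_\epsilon\max\{t^{\mu-\epsilon},t^{\mu+\epsilon}\},\qquad t>0.
\end{equation}
Then $\mu\in\Gn$, and along the subsequence chosen in
Proposition~\ref{prop:associated} we have $T(tr_\nu)/T(r_\nu)\to t^\mu$ for
all $t>0$.
\end{prop}
\begin{proof}
We use the plurisubharmonic representatives of the $\Phi_k$.

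\step{Step 1. The size of the gradients.}
Let $M(r)=\max_j\norm{\xi_j}_{L^\infty(D_r)}$. The supremum of $\Phi_1$ over
$D_r\times D_R$ equals $RM(r)$, and it is convex in $(\log r,\log R)$. Taking
$R=r^{-\alpha}$, we see that $r^{-\alpha}M(r)$ is convex in $\log r$ for
every real $\alpha$.

Apply the submean inequality to $\Phi_1$ on bidisks of radii $r$ and $1$
centered in $D_r\times D_1$. With \eqref{eq:gradient} and \eqref{eq:u-bound},
it gives
\[
 M(r)\le\frac2{\pi r^2}\sum_{j=0}^n\int_{D_{2r}}|\xi_j|\dA
 \le C\,\frac{B(16r)}r,
\]
where $C$ depends only on $n$. If $\alpha<\mu-1$, then \eqref{eq:power} shows
that $r^{-\alpha}M(r)\to0$ as $r\to0$, so by convexity this function is
nondecreasing. If $\alpha>\mu-1$, it tends to zero as $r\to\infty$, and so is
nonincreasing. Letting $\alpha\to\mu-1$ from both sides, we obtain
\begin{equation}\label{eq:M}
 M(r)=M(1)r^{\mu-1}.
\end{equation}
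The function $p_0=u_1$ is not constant, because $u_1(0)=0$ and
$\mean1{u_1}=1$. Hence $M(1)>0$. Since $M$ is nondecreasing, $\mu\ge1$.

\step{Step 2. Liouville's theorem.}
Put $\gamma_j(\zeta)=e^{(1-\mu)\zeta}\xi_j(e^\zeta)$ for $\zeta\in\C$. By
\eqref{eq:M}, $|\gamma_j|\le M(1)$ almost everywhere. The map
$(\zeta,h)\mapsto(e^\zeta,e^{(1-\mu)\zeta}h)$ is locally biholomorphic, so
\begin{equation}\label{eq:liouville}
 \Phi_k\bigl(e^\zeta,e^{(1-\mu)\zeta}h\bigr)
 =\max_{|I|=k}\Ree\bigl(h\gamma_I(\zeta)\bigr),\qquad 1\le k\le n+1,
\end{equation}
almost everywhere in $\C^2$. The left side is plurisubharmonic in $\C^2$ and
does not exceed $kM(1)|h|$. By Liouville's theorem for subharmonic functions,
it does not depend on $\zeta$.

Call $\zeta$ \emph{good} if \eqref{eq:liouville} holds for almost every $h$.
Almost every point is good. Given two good points $\zeta$ and $\zeta'$, choose
$h$ so that \eqref{eq:liouville} holds at both, and so that $w\mapsto\Ree(hw)$
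is injective on the finite set of all values $\gamma_j(\zeta)$ and
$\gamma_j(\zeta')$. For every $k$, the sum of the $k$ largest of the numbers
$\Ree(h\gamma_j)$ is the same at $\zeta$ and at $\zeta'$. So these numbers are
the same up to order, and therefore the $\gamma_j$ are too. We conclude that
there are constants $c_0,\ldots,c_n$ such that, as multisets,
\begin{equation}\label{eq:spectrum}
 \{\xi_0(z),\ldots,\xi_n(z)\}=\{c_0z^{\mu-1},\ldots,c_nz^{\mu-1}\}
\end{equation}
for almost every $z$ and every determination of $z^{\mu-1}$. As $M(1)>0$, some
$c_j$ is nonzero.

Comparing two determinations, we see that the multiset $\{c_j\}$ is invariant
under multiplication by $e^{2\pi i\mu}$. The orbit of a nonzero $c_j$ has
$q\le n+1$ elements, and $q\mu\in\Z$. If $q=1$ we may replace it by $2$.
Since $\mu\ge1$, this proves that $\mu\in\Gn$.

\step{Step 3. The maximum principle.}
The map $\pv=(p_0,\ldots,p_n)\colon\C\to\R^{n+1}$ is locally Lipschitz, and
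$\pv(0)=0$. We compare $\norm{\pv}^2$ with
\[
 Q(z)=\frac1{\mu^2}\sum_j\bigl(\Ree(c_jz^\mu)\bigr)^2
 =\frac1{2\mu^2}\Bigl(|z|^{2\mu}\sum_j|c_j|^2+\Ree\sum_jc_j^2z^{2\mu}\Bigr).
\]
The last sum is single-valued by the invariance of $\{c_j\}$, and it is
bounded near the origin, so it is an entire function. By \eqref{eq:spectrum},
\[
 \Delta Q=2|z|^{2\mu-2}\sum_j|c_j|^2=2\sum_j|\nabla p_j|^2.
\]
Each $p_j$ is locally Lipschitz and its Laplacian is a measure, so
mollification justifies the formula
$\Delta(p_j^2)=2|\nabla p_j|^2+2p_j\Delta p_j$. Summation by parts now gives
\begin{equation}\label{eq:energy}
 \Delta\bigl(\norm{\pv}^2-Q\bigr)=2\sum_{j=0}^np_j\Delta p_j
 =2\sum_{k=1}^n(p_{k-1}-p_k)\Delta u_k\ge0,
\end{equation}
because $p_{k-1}\ge p_k$ by \eqref{eq:concave}. Thus $\norm{\pv}^2-Q$ is
subharmonic.

For almost every $z$, the path $t\mapsto\pv(tz)$ has velocity
$(\Ree(z\xi_j(tz)))_j$ at almost every $t>0$. By \eqref{eq:spectrum}, its
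speed is $\mu t^{\mu-1}\sqrt{Q(z)}$. Integrating, and using continuity in $z$,
we obtain
\begin{equation}\label{eq:balls}
 \norm{\pv(tz)}\le t^\mu\sqrt{Q(z)},\qquad
 \norm{\pv(z)-\pv(tz)}\le(1-t^\mu)\sqrt{Q(z)}
\end{equation}
for all $z\in\C$ and $0\le t\le1$. In particular $\norm{\pv}^2-Q\le0$, with
equality at the origin. By the maximum principle, $\norm{\pv}^2=Q$
everywhere.

Now \eqref{eq:balls} places $\pv(tz)$ in two closed balls, centered at $0$ and
at $\pv(z)$, whose radii add up to $\norm{\pv(z)}$. Their only common point is
$t^\mu\pv(z)$. Hence $\pv$ is homogeneous of degree $\mu$, and so is its first
coordinate $u_1$. By \eqref{eq:T-limit},
$T(tr_\nu)/T(r_\nu)\to t^\mu\mean1{u_1}=t^\mu$ for all $t>0$.
\end{proof}

\section{Growth indices and regular variation}\label{sec:regular}

It remains to supply radii which satisfy \eqref{eq:power}.

\subsection{P\'olya peaks}

Following Drasin and Shea, put
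\[
 \rho^*=\sup\Bigl\{\alpha:\limsup_{t,r\to\infty}
          \frac{T(tr)}{t^\alpha T(r)}=\infty\Bigr\},\qquad
 \rho_*=\inf\Bigl\{\alpha:\liminf_{t,r\to\infty}
          \frac{T(tr)}{t^\alpha T(r)}=0\Bigr\}.
\]
Their theorem holds for any positive, continuous, nondecreasing and unbounded
function $T$; see also \cite[p.~1203]{Ere93}.

\begin{lem}[{\cite{DS72}}]\label{lem:peaks}
We have $0\le\rho_*\le\lambda\le\rho\le\rho^*\le\infty$. If $0<\mu<\infty$ and
$\rho_*\le\mu\le\rho^*$, then there are $r_\nu\to\infty$ and positive
$\epsilon_\nu\to0$ such that
\[
 T(tr_\nu)\le(1+\epsilon_\nu)t^\mu T(r_\nu)\qquad
 \text{for }\epsilon_\nu\le t\le1/\epsilon_\nu.
\]
\end{lem}

\subsection{Conclusion of the proof}

We apply Proposition~\ref{prop:homogeneity} twice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1. Equality of the indices.}
If $\rho_*<\rho^*$, choose an irrational $\mu$ strictly between them. The
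radii of Lemma~\ref{lem:peaks} satisfy $B(t)\le t^\mu$ for all $t>0$. Then
$\mu\in\Gn$ by Proposition~\ref{prop:homogeneity}, which is impossible. Hence
$\rho_*=\lambda=\rho=\rho^*$, and this number is finite because $\lambda$ is.

\step{Step 2. Arbitrary radii.}
Let $\epsilon>0$. By the definition of the indices, there are $C,t_0>1$ such
that
\[
 C^{-1}t^{\rho-\epsilon}\le\frac{T(tr)}{T(r)}\le Ct^{\rho+\epsilon},
 \qquad t,r\ge t_0.
\]
Take any sequence $r_\nu\to\infty$. The upper bound gives
$B(t)\le Ct^{\rho+\epsilon}$ for $t\ge t_0$. The lower bound, used at the
radius $tr_\nu$ with the factor $1/t$, gives $B(t)\le Ct^{\rho-\epsilon}$ for
$t\le1/t_0$. For the remaining $t$ we have $B(t)\le B(t_0)$. Thus
\eqref{eq:B} and \eqref{eq:power} hold with $\mu=\rho$.

Proposition~\ref{prop:homogeneity} shows that $\rho\in\Gn$, and that every
sequence $r_\nu\to\infty$ has a subsequence along which
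$T(tr_\nu)/T(r_\nu)\to t^\rho$. Therefore
\[
 \frac{T(tr)}{T(r)}\longrightarrow t^\rho\quad\text{as }r\to\infty,
 \qquad t>0.
\]
The left side is monotone in $t$ and the limit is continuous, so the
convergence is uniform for $1\le t\le2$. This says that $\ell(r)=T(r)/r^\rho$
is slowly varying.
\end{proof}

\begin{thebibliography}{KNPS15}
\raggedright

\bibitem[BR02]{BR02}
T.~Bergkvist and H.~Rullg{\aa}rd,
\emph{On polynomial eigenfunctions for a class of differential operators},
Math. Res. Lett. \textbf{9} (2002), 153--171.

\bibitem[Dra87]{Dra87}
D.~Drasin,
\emph{Proof of a conjecture of F.~Nevanlinna concerning functions which have
deficiency sum two},
Acta Math. \textbf{158} (1987), 1--94.

\bibitem[DS72]{DS72}
D.~Drasin and D.~F.~Shea,
\emph{P\'olya peaks and the oscillation of positive functions},
Proc. Amer. Math. Soc. \textbf{34} (1972), 403--411.

\bibitem[Ere93]{Ere93}
A.~Eremenko,
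\emph{Meromorphic functions with small ramification},
Indiana Univ. Math. J. \textbf{42} (1993), 1193--1218.

\bibitem[Ere98]{Ere98}
A.~Eremenko,
\emph{Extremal holomorphic curves for defect relations},
J. Anal. Math. \textbf{74} (1998), 307--323.

\bibitem[Ere15]{Ere15}
A.~Eremenko,
\emph{Holomorphic curves with few inflection points},
problem note, 2015.
\url{https://www.math.purdue.edu/~eremenko/dvi/wronsk.pdf}.

\bibitem[EXZ26]{EXZ26}
A.~Eremenko, Z.~Xu, and T.~Zhang,
\emph{The modified Cartan conjecture},
preprint, 2026, arXiv:2609.23674.

\bibitem[EZ26]{EZ26}
A.~Eremenko and T.~Zhang,
\emph{Holomorphic curves of finite lower order with few inflection points},
preprint, 2026, arXiv:2609.38032.

\bibitem[Fro74]{Fro74}
G.~Frobenius,
\emph{Ueber die Determinante mehrerer Functionen einer Variabeln},
J. Reine Angew. Math. \textbf{77} (1874), 245--257.

\bibitem[GS92]{GS92}
M.~Gromov and R.~Schoen,
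\emph{Harmonic maps into singular spaces and $p$-adic superrigidity for
lattices in groups of rank one},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{76} (1992), 165--246.

\bibitem[Hay64]{Hay64}
W.~K.~Hayman,
\emph{Meromorphic functions},
Clarendon Press, Oxford, 1964.

\bibitem[Hor94]{Hor94}
L.~H\"ormander,
\emph{Notions of convexity},
Progress in Mathematics, vol.~127, Birkh\"auser, Boston, 1994.

\bibitem[Hor03]{Hor03}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators.~I},
Classics in Mathematics, Springer-Verlag, Berlin, 2003.

\bibitem[KP26]{KP26}
S.~N.~Karp and K.~Purbhoo,
\emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in
real Schubert calculus},
J. Amer. Math. Soc., to appear; arXiv:2309.04645.

\bibitem[KNPS15]{KNPS15}
L.~Katzarkov, A.~Noll, P.~Pandit, and C.~Simpson,
\emph{Harmonic maps to buildings and singular perturbation theory},
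Comm. Math. Phys. \textbf{336} (2015), 853--903; arXiv:1311.7101.

\bibitem[KS93]{KS93}
N.~J.~Korevaar and R.~M.~Schoen,
\emph{Sobolev spaces and harmonic maps for metric space targets},
Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem[Nev30]{Nev30}
F.~Nevanlinna,
\emph{\"Uber eine Klasse meromorpher Funktionen},
Septi\`eme Congr\`es des Math\'ematiciens Scandinaves (Oslo, 1929),
Oslo, 1930, pp.~81--83.

\bibitem[Pet84]{Pet84}
V.~P.~Petrenko,
\emph{Entire curves},
Vyshcha Shkola, Kharkov, 1984 (Russian).

\bibitem[Wey43]{Wey43}
H.~Weyl, in collaboration with F.~J.~Weyl,
\emph{Meromorphic functions and analytic curves},
Annals of Mathematics Studies, no.~12, Princeton University Press,
Princeton, 1943.

\end{thebibliography}
\end{document}
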